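\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xcos}{\mathcal{X}_{A,\cos}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\conv}{conv}

\title{\bf Chebyshev Varieties via the Three-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A cosine Chebyshev variety is parametrized by cosines of integer linear forms. Bel-Afia, Meroni and Telen found its dimension, described it by elimination, and expressed its degree through the volume of a polytope. We derive all three results from a single lemma, which applies the Chebyshev recurrence to a Laurent monomial. The degree then follows by comparing dimensions of vector spaces, without Kushnirenko's theorem.
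\end{abstract}

\section{Introduction}

If $t = \frac12(v+v^{-1})$, then the powers of $v$ satisfy
\begin{equation} \label{eq:rec}
v^{k+1} \, = \, 2t \cdot v^k - v^{k-1} \quad \text{for all } k \in \Z.
\end{equation}
This is the three-term recurrence of the Chebyshev polynomials $T_k(t) = \frac12(v^k+v^{-k})$. It moves an exponent one step towards zero at the cost of one multiplication by $t$. We use this observation in several variables to count solutions of trigonometric equations.

Fix a nonzero matrix $A = [a_1~\cdots~a_n] \in \Z^{m \times n}$ and consider the system
\begin{equation} \label{eq:system}
c_{i,0} + c_{i,1}\cos(a_1 \cdot u) + \cdots + c_{i,n}\cos(a_n \cdot u) \, = \, 0, \qquad i = 1, \ldots, m,
\end{equation}
in the unknowns $u \in \C^m$. In the coordinates $v_i = e^{\sqrt{-1}\,u_i}$, the cosines become the components of
\[
\psi \, : \, (\C^*)^m \longrightarrow \C^n, \qquad \psi_j(v) \, = \, \tfrac12\,(v^{a_j} + v^{-a_j}).
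\]
Bel-Afia, Meroni and Telen \cite{BMT} define the \emph{cosine Chebyshev variety} $\Xcos$ as the Zariski closure of $\im \psi$. Solving \eqref{eq:system} amounts to slicing $\Xcos$ with an affine-linear space, so one wants to know the dimension, the equations and the degree of this variety.

The answers involve the monomial map $\Phi_A(v) = (v^{a_1}, \ldots, v^{a_n})$ on $(\C^*)^m$. The closure of its image is a toric variety $\Y_A \subset \C^n$. The two varieties are linked by
\[
\V \, = \, \{ (x,y) \in \C^n \times (\C^*)^n \, : \, y \in \Y_A, \ \ y_j^2 - 2x_jy_j + 1 = 0 \ \text{ for all } j \}
\]
and its projection $\pi_1(x,y) = x$. By \cite[Theorem 5.2]{BMT}, the variety $\Xcos$ is irreducible, has dimension $\rank(A)$, and is the closure of $\pi_1(\V)$. Its equations are thus found by eliminating $y$. When the dimension is $m$, \cite[Theorem 5.3]{BMT} states that
\begin{equation} \label{eq:degree}
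\deg \Xcos \, = \, \frac{m! \cdot \vol(P)}{\deg \pi_1 \cdot [\Z^m : \Z A]}, \qquad \text{where} \quad P \, = \, \conv(\pm a_1, \ldots, \pm a_n).
\end{equation}
Here $\vol$ is the Euclidean volume, and $\Z A$ is the lattice spanned by the columns of $A$. We regard these two statements together as the main theorem of \cite{BMT}: they give, for an arbitrary matrix, the analog of the toric theory which that paper seeks. Our aim is a simpler proof.

\paragraph{Related work.}
In \cite{BMT}, the dimension is obtained from a Jacobian matrix, and the degree from Kushnirenko's theorem \cite{Kou} applied to $\V$. Passing from $\deg \V$ to $\deg \Xcos$ takes some care, because the pullback of a generic linear space along $\pi_1$ is not generic. The simplest earlier proof we know is due to Mascarin and Telen \cite[Section 2]{MT}, who also allow phase shifts in the cosines. They put $A$ in a normal form and lift paths to show that $\im \psi$ is closed and has the expected dimension. They then check that the facial subsystems of \eqref{eq:system} have no solutions, and invoke Kushnirenko's theorem for non-degenerate systems. Determinantal equations and singularities, which we do not treat, are studied in \cite{MT} and \cite{BMT,Mas} respectively.

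Finding a degree by comparing a Hilbert function with a lattice point count is the idea behind Khovanskii's proof of Kushnirenko's theorem \cite{Kho}. See \cite[Section 3]{Tel} for an exposition and \cite{KK} for a general theory. We borrow this idea, along with two standard devices: a pigeonhole argument in the style of Gordan's lemma, and the argument showing that the multiplicity of a module is its rank times that of the ring (compare \cite[Theorem 14.8]{Mat}). The identity \eqref{eq:rec} is a rewriting of the quadratic equation in the definition of $\V$.

\paragraph{Contributions and outline.}
Our contribution is to make the comparison with lattice points directly on $\Xcos$, by means of \eqref{eq:rec}. This is Lemma \ref{lem:key}. It yields the dimension, the closedness of $\im \psi$ and the degree at once. It replaces Kushnirenko's theorem, the genericity checks needed to apply that theorem, the Jacobian and the path lifting. No toric geometry is used. Section \ref{sec:2} recalls the textbook facts we need. Section \ref{sec:3} contains the whole proof (Theorem \ref{thm:main}). Section \ref{sec:4} is a supplement: it evaluates $\deg \pi_1$ (Proposition \ref{prop:pi}) and discusses other parametrizations.

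\section{Degrees and dimension counts} \label{sec:2}

Formula \eqref{eq:degree} relates the degree of a variety, the degree of a map and a volume. We recall how each of these is computed.

First, let $X \subset \C^n$ be an irreducible variety of dimension $m$. Let $R_k$ be the vector space of functions on $X$ given by polynomials of degree at most $k$. Then
\begin{equation} \label{eq:hilbert}
\lim_{k \to \infty} \frac{\dim R_k}{k^m} \, = \, \frac{\deg X}{m!}.
\end{equation}
This is the definition of the degree via the Hilbert polynomial of the projective closure. It agrees with the number of points in a generic linear section of codimension $m$ \cite[Lecture 18]{Har}.

Second, let $f: W \to X$ be a dominant morphism of irreducible affine varieties. If the extension of function fields is finite, then $\deg f = [\C(W):\C(X)]$ is the number of points in a generic fiber \cite[Proposition 7.16]{Har}. Degrees multiply under composition. One calls $f$ \emph{finite} if $\C[W]$ is a finitely generated $\C[X]$-module. In that case $f$ is surjective and $\dim W = \dim X$ \cite[Chapter 1, Sections 5.3 and 6.1]{Sha}.

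Third, the volume of a polytope $P \subset \mathbb{R}^m$ is a limit of Riemann sums:
\begin{equation} \label{eq:volume}
\lim_{k \to \infty} \frac{|kP \cap \Z^m|}{k^m} \, = \, \vol(P).
\end{equation}

\begin{example} \label{ex:cubic}
The running example of \cite{BMT} is $A = \left[\begin{smallmatrix} 1 & 1 & 2 \\ 2 & 1 & 3 \end{smallmatrix}\right]$. Here $\Xcos$ is the cubic surface $x_1^2+x_2^2+x_3^2 - 2x_1x_2x_3 = 1$, and $P$ is a hexagon of area $3$. We have
\[
\dim R_k \, = \, \binom{k+3}{3} - \binom{k}{3} \, = \, \frac{3k^2+3k+2}{2}, \qquad |kP \cap \Z^2| \, = \, 3k^2+3k+1.
\]
The second count is asymptotically twice the first, and $\psi$ has degree two. The next section shows that this ratio tends to $\deg \psi$ for every matrix of rank $m$.
\end{example}

\section{Cosines and lattice points} \label{sec:3}

The following statement contains \cite[Theorems 5.2 and 5.3]{BMT}. It includes the refinement from \cite{MT} that no closure needs to be taken.

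\begin{theorem} \label{thm:main}
For any nonzero $A \in \Z^{m \times n}$ we have $\Xcos = \im \psi = \pi_1(\V)$, and this variety is irreducible of dimension $\rank(A)$. If its dimension is $m$, then its degree is given by \eqref{eq:degree}.
\end{theorem}

The images of $\psi$ and $\Phi_A$ are obtained by applying the cosine and the exponential, respectively, to each coordinate of the complex row span of $A$. Deleting a redundant row therefore changes none of the sets in the theorem. From now on we assume $\rank(A) = m$.

We work in the Laurent polynomial ring $S = \C[v_1^{\pm 1}, \ldots, v_m^{\pm 1}]$. Pulling back along $\psi$ identifies the coordinate ring of $\Xcos$ with the subring $R = \C[\psi_1, \ldots, \psi_n]$. We compare the spaces
\[
R_k \, = \, \{ f(\psi_1, \ldots, \psi_n) \, : \, \deg f \leq k \} \qquad \text{and} \qquad S_k \, = \, \operatorname{span}_\C \{ v^b \, : \, b \in kP \cap \Z^m \}.
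\]
A product of two subspaces means the span of the products of their elements.

\begin{lemma} \label{lem:key}
For all $k \geq 0$ we have $S_{k+2n} = R_k \cdot S_{2n}$.
\end{lemma}

\begin{proof}
By induction, it is enough to show $S_{k+1} = R_1 \cdot S_k$ for $k \geq 2n$. The inclusion $\supset$ holds because $R_1 \subset S_1$. Conversely, a lattice point of $(k+1)P$ has the form $b = \sum_j r_ja_j$, with $r_j \in \mathbb{R}$ and $\sum_j |r_j| \leq k+1$. If $\sum_j |r_j| \leq k$, then $v^b \in S_k \subset R_1 \cdot S_k$. Otherwise the sum exceeds $2n$, so $|r_j| > 2$ for some $j$. Put $a = \operatorname{sign}(r_j)\, a_j$. Subtracting $a$ or $2a$ from $b$ lowers $|r_j|$ by $1$ or $2$. Hence $b-a$ and $b-2a$ lie in $kP$, and
\begin{equation} \label{eq:step}
v^b \, = \, 2\psi_j \cdot v^{b-a} - v^{b-2a}
\end{equation}
belongs to $R_1 \cdot S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
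\emph{Dimension.} The variety $\Xcos$ is irreducible because $R$ is a domain. The origin is an interior point of $P$, so $S$ is the union of the $S_k$, and Lemma \ref{lem:key} gives $S = R \cdot S_{2n}$. Thus $\psi: (\C^*)^m \to \Xcos$ is finite. It follows that $\Xcos = \im \psi$ and $\dim \Xcos = m$.

\smallskip
\emph{Degree.} Let $K$ be the fraction field of $R$. The domain $K \cdot S = K \cdot S_{2n}$ has finite dimension over $K$, so it is a field, namely $\C(v_1, \ldots, v_m)$. We can therefore pick a $K$-basis $g_1, \ldots, g_d$ of this field inside $S_{2n}$, and $d = \deg \psi$. Expand the finitely many monomials of $S_{2n}$ in this basis and clear denominators. This gives $q \in R \setminus \{0\}$ and $c \in \mathbb{N}$ with $q \cdot S_{2n} \subset \bigoplus_i R_c \, g_i$. Multiplying by $R_k$ and using Lemma \ref{lem:key}, we get
\[
\bigoplus_{i=1}^d R_k \, g_i \, \subset \, S_{k+2n} \qquad \text{and} \qquad q \cdot S_{k+2n} \, \subset \, \bigoplus_{i=1}^d R_{k+c} \, g_i.
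\]
Taking dimensions over $\C$ yields
\[
d \cdot \dim R_k \ \leq \ |(k+2n)P \cap \Z^m| \ \leq \ d \cdot \dim R_{k+c}.
\]
Divide by $k^m$ and let $k \to \infty$. By \eqref{eq:hilbert} and \eqref{eq:volume}, the result is
\begin{equation} \label{eq:product}
\deg \psi \cdot \deg \Xcos \, = \, m! \cdot \vol(P).
\end{equation}

\emph{Projection.} The variety $\V$ is the graph of $y \mapsto \big(\frac12(y_j+y_j^{-1})\big)_j$ over $\Y_A \cap (\C^*)^n$. Hence $\varphi = (\psi, \Phi_A)$ maps $(\C^*)^m$ onto a dense subset of $\V$, and $\psi = \pi_1 \circ \varphi$. This shows that $\V$ is irreducible and that $\im \psi \subset \pi_1(\V) \subset \Xcos$, so these three sets are equal. The nonempty fibers of $\varphi$ are those of the homomorphism $\Phi_A$, whose kernel $\operatorname{Hom}(\Z^m/\Z A, \C^*)$ has order $[\Z^m:\Z A]$. Therefore $\deg \psi = \deg \pi_1 \cdot [\Z^m : \Z A]$, and \eqref{eq:product} becomes \eqref{eq:degree}.
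\end{proof}

\begin{remark}
For readers who take Kushnirenko's theorem for granted, the quadratic relation behind \eqref{eq:step} also gives a shortcut to \eqref{eq:degree}. Let $Z \subset \mathbb{P}^{2n}$ be the closure of the set of points $(z:y:y') = (1 : \Phi_A(v) : \Phi_{-A}(v))$. It is birational to $\V$, and by that theorem its degree is $m! \vol(P)/[\Z^m:\Z A]$. The map $\pi_1$ corresponds to the linear projection $(z : \frac12(y+y'))$. Since $y_jy_j' = z^2$ on $Z$, the equations $z = 0$ and $y+y' = 0$ force all coordinates to vanish. So $Z$ misses the center of the projection, and $\deg Z = \deg \pi_1 \cdot \deg \Xcos$.
\end{remark}

\section{Applications and further directions} \label{sec:4}

We first make \eqref{eq:degree} fully combinatorial. Then we examine what happens to Lemma \ref{lem:key} when the parametrization changes.

\subsection{Sign changes}

For $J \subset [n] = \{1, \ldots, n\}$, let $A_J$ consist of the columns of $A$ indexed by $J$. The set $J$ is a \emph{separator} if the column spans of $A_J$ and $A_{[n] \setminus J}$ meet only in $0$. The separators are the unions of connected components of the matroid of $A$ \cite[Section 4.2]{Oxl}. Zero columns only add constant coordinates to $\Xcos$ and $\V$, so we may discard them.

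\begin{proposition} \label{prop:pi}
Suppose that $A$ has rank $m$ and no zero column, and that its matroid has $s$ connected components. Then $\deg \pi_1 = 2^s$, and hence
\[
\deg \Xcos \, = \, \frac{m! \cdot \vol(P)}{2^s \cdot [\Z^m : \Z A]}.
\]
\end{proposition}

The proof lists the candidates for a fiber as in \cite[Theorem 2.4]{MT}, which concerns generic phase shifts. Connected components play a similar role for coordinate-wise powers of linear spaces \cite[Theorem 2.6]{DGK}.

\begin{proof}
Write $Y = \Y_A \cap (\C^*)^n$, and let $\iota_J$ invert the coordinates indexed by $J$. The fiber of $\pi_1$ through $(x,y)$ consists of the points $(x, \iota_J y)$ with $\iota_J y \in Y$. Take $y$ generic. The $2^n$ points $\iota_J y$ are distinct because no column of $A$ is zero. Since $Y$ is irreducible, $\iota_J y \in Y$ holds exactly when $\iota_J Y = Y$.

Now $Y$ and $\ker A$ determine each other: $Y$ depends only on the row span of $A$, and $w \in \Z^n$ lies in $\ker A$ if and only if $y^w = 1$ on $Y$. Moreover, $\iota_J Y$ arises from $A$ by negating the columns indexed by $J$. So $\iota_J Y = Y$ says that $\ker A$ is stable under negating the coordinates in $J$. Equivalently, $Aw = 0$ implies $A_Jw_J = 0$, which means that $J$ is a separator. There are $2^s$ separators.
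\end{proof}

\begin{example}
The columns in Example \ref{ex:cubic} form a circuit and generate $\Z^2$. Thus $s = 1$, and the degree is $2! \cdot 3/2 = 3$. For a single row of positive integers, we again have $s = 1$, and $P$ is an interval of length $2\max_j a_j$. The curve parametrized by $(T_{a_1}(t), \ldots, T_{a_n}(t))$ therefore has degree $\max_j a_j/\gcd(a_1, \ldots, a_n)$. This covers the degree formulas for plane and space curves in \cite[Section 3]{BMT}.
\end{example}

\subsection{Other parametrizations}

The \emph{Lissajous varieties} of \cite{MT} arise from $\psi_j = \frac12(\beta_jv^{a_j} + \beta_j^{-1}v^{-a_j})$, with $\beta_j \in \C^*$. In the proof of Lemma \ref{lem:key} we then have $2\psi_j = \gamma v^a + \gamma^{-1}v^{-a}$ with $\gamma = \beta_j^{\pm 1}$, and \eqref{eq:step} becomes
\[
v^b \, = \, 2\gamma^{-1}\psi_j \cdot v^{b-a} - \gamma^{-2} \, v^{b-2a}.
\]
After scaling the $j$th coordinate of $\Phi_A$ by $\beta_j$, the proof of Theorem \ref{thm:main} applies unchanged. This recovers \cite[Lemma 2.1, Theorems 2.2 and 2.3]{MT} for all phase shifts.

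The tensor product varieties of \cite[Section 4]{BMT} behave differently. They are parametrized by $\psi_j = \prod_i \frac12(v_i^{a_{ij}} + v_i^{-a_{ij}})$. For the matrix of Example \ref{ex:cubic}, the exponents span the rectangle $[-2,2] \times [-3,3]$, and the surface has degree $7$ by a computation in \cite{BMT}. Since $7$ does not divide $2! \cdot 24$, the analog of \eqref{eq:product} fails, and so does that of Lemma \ref{lem:key}. It would be interesting to characterize the matrices for which, in this setting, there is an $N$ with $S_{k+N} = R_k \cdot S_N$ for all $k$. For those matrices the argument of Section \ref{sec:3} gives an exact degree formula.

\end{document}
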